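\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title{Mild mixing and disjointness of Poisson suspensions\\ from Gaussian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
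\maketitle

\begin{abstract}
We prove that a mildly mixing Poisson suspension and a Gaussian system are
disjoint unless both have positive entropy, and that weak mixing is not
enough. Hence a mixing stable process is independent of every jointly
stationary Gaussian process with singular spectral measure, and the singular
Gaussian part of a mixing infinitely divisible process is a canonical factor
of that process.
\end{abstract}

\section{Introduction}

In \cite{Roy12}, Roy identified the L\'evy measure of a stationary
$\alpha$-stable process, $0<\alpha<2$, with the Maharam extension of a
nonsingular system, and obtained the ergodic properties of the process from
the Poisson suspension over this extension. Stable processes are thereby
studied among the infinitely divisible processes without Gaussian part
(\emph{IDp processes}, see \cite{Roy07}), while the case $\alpha=2$ lies on the
other side of the L\'evy--It\^o decomposition.

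How far apart are the two sides as dynamical systems? In positive entropy they
share Bernoulli factors. Spectral invariants do not separate them either, since
every Poisson suspension is spectrally isomorphic to a Gaussian system. The
question whether, in zero entropy, Poisson suspensions are disjoint from
Gaussian systems is listed as open by Kanigowski and Lema\'nczyk \cite{KL}. The
earlier results that we know of require one of the two systems to be very
special. Roy \cite{Roy09} treated a restricted class of Gaussian systems.
Janvresse, Roy and de la Rue showed that a Poisson suspension is never a factor
of a Gaussian system with simple spectrum \cite{JRR17}. They also proved
disjointness from all Gaussian systems when the Cartesian powers of the base
have almost no invariant measures, as happens for an infinite version of
Chacon's transformation \cite{JRR17,JRR20}.

We show that a mixing assumption on the suspension is all that is needed
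(Theorem~\ref{thm:main}):
\begin{quote}
\emph{A mildly mixing Poisson suspension and a Gaussian system are disjoint if
and only if at least one of them has zero entropy.}
\end{quote}
There is no condition on the rate of mixing, on the joinings of the base, or on
the Gaussian system. The assumption cannot be removed: any ergodic suspension
that is not mildly mixing acquires a zero-entropy Gaussian factor once suitable
independent marks are attached to its points (Theorem~\ref{thm:rigid}). The
answer to the question of \cite{KL} is thus positive under mild mixing and
negative under weak mixing.

For processes, this means that a mixing stable process is independent of any
Gaussian process with singular spectral measure with which it is jointly
stationary (Theorem~\ref{thm:stable}). It also means that the singular Gaussian
part of a mixing infinitely divisible process can be computed from one sample
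path, and is preserved by every isomorphism (Theorem~\ref{thm:LI}).

Here is the idea of the proof. Given a joining, colour the Poisson points with
$K$ colours. The colour classes are independent, so a single one carries little
information on the Gaussian process. By a transport inequality, the Gaussian
process can be made independent of the first class by a displacement $u$ of
mean square $O(1/K)$. On the other hand, any correlation in the joining can
still be seen in the first class, on a set of times of density about $K^{-k}$
for some fixed $k$, and $u$ must be of order one there. The main work is to
show that a small subgaussian vector with singular spectrum cannot be large
along a sparse, mildly mixing set of times. The reason is that the relevant
projection of such a set is determined by very few of its points, hence has too
little entropy to be correlated with $u$.

Splitting a system into many independent pieces is a known route to
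disjointness \cite{LPR}. We also borrow Talagrand's coupling \cite{Tal},
Dudley's chaining \cite{Dud}, and the method of reducing conditional
covariances by a few observations, due to Montanari \cite{Mon} and Raghavendra
and Tan \cite{RT} in discrete form and to Eldan \cite{Eld} in Gaussian form.

Section~\ref{sec:back} collects the background. Section~\ref{sec:trans} turns
mild mixing into a statement on translates of singular measures, and
Section~\ref{sec:sparse} contains the finite-dimensional estimate. Disjointness
is proved in Section~\ref{sec:disj} and applied to stable and infinitely
divisible processes in Section~\ref{sec:proc}. The rigid case is treated in
Section~\ref{sec:rigid}.

\section{Terminology and background}\label{sec:back}

Two probability-preserving systems are \emph{disjoint} if their only joining is
the product \cite{Fur}. A \emph{rigid vector} of a unitary operator $U$ is a
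vector $v\ne0$ such that $U^{n_k}v\to v$ for some $n_k\to\infty$. A system is
\emph{mildly mixing} if it has no rigid vector of mean zero. This lies between
weak mixing and mixing. The \emph{reduced spectral type} is the maximal
spectral type on functions of mean zero, a measure class on $\T=\R/2\pi\Z$. See
\cite{Gla} for these notions.

\subsection{Gaussian systems}

Let $U$ be an orthogonal operator of a real separable Hilbert space $H$. The
associated \emph{Gaussian system} $G$ is generated by centered jointly Gaussian
variables $g(h)$, $h\in H$, with $\E g(h)g(h')=\langle h,h'\rangle$, and sends
$g(h)$ to $g(Uh)$. We call the maximal spectral type of $U$ the \emph{spectral
measure} of $G$.

The Lebesgue decomposition of this measure gives $G=G_s\times G_a$. The system
$G_s$ has zero entropy. The system $G_a$ is a factor of a Bernoulli shift, so
it is trivial or $K$ (see \cite{dlR,LPT}). Thus $G$ has zero entropy exactly
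when its spectral measure is singular.

\subsection{Poisson suspensions}

Let $T$ be a measure-preserving automorphism of a $\sigma$-finite Lebesgue
space $(X,\mu)$. Its \emph{Poisson suspension} $T_*$ applies $T$ to every point
of a Poisson process $\omega$ of intensity $\mu$. Its Koopman operator is the
direct sum of the symmetric tensor powers of the Koopman operator $U_T$. It is
ergodic, and then weakly mixing, if and only if $T$ has no invariant set of
finite positive measure \cite{Roy07}. Multiplying $\mu$ by a constant, or
replacing $T$ by $T\times\Id$ on $X\times[0,1]$, does not change the reduced
spectral type of $T_*$. If $\mu$ has no atoms, the products
\begin{equation}\label{eq:products}
\omega(A_1)\cdots\omega(A_k),\qquad k\ge0,\quad A_i\text{ disjoint},\quad
0<\mu(A_i)<\infty,
\end{equation}
are total in $L^2$, by the chaos expansion \cite{LP}.

\begin{lem}\label{lem:mild}
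$T_*$ is mildly mixing if and only if $U_T$ has no rigid vector.
\end{lem}

\begin{proof}
A rigid vector of $U_T$ gives one in the first chaos. Conversely, if $T_*$ is
not mildly mixing, then some $U_T^{\otimes j}$, $j\ge1$, has a vector $v$ that
is rigid along a sequence $n_k$. We may assume that $n_{k+1}-n_k\to\infty$ and
that $U_T^{n_k}$ converges weakly to a contraction $W$. Then $W^{\otimes j}v=v$,
so $(W^*W\otimes\Id)v=v$, and $\|Wf\|=\|f\|$ for some $f\neq0$. Hence
$U_T^{n_k}f$ converges in norm, and $f$ is rigid along $n_{k+1}-n_k$.
\end{proof}

\subsection{Subgaussian vectors and information}

We write $|\cdot|$ for the Euclidean norm and $I(\cdot\,;\cdot)$ for mutual
information, with natural logarithms. Let $\Gamma$ be a nonnegative symmetric
matrix. A random vector $u$ is \emph{$\Gamma$-subgaussian} if
\[
\E e^{\langle\theta,u\rangle}\le e^{\langle\theta,\Gamma\theta\rangle/2}
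\qquad\text{for all }\theta .
\]
Then $u$ is centered and $\Cov u\le\Gamma$. Conditional expectations of $u$ are
$\Gamma$-subgaussian. The difference of two $\Gamma$-subgaussian vectors is
$4\Gamma$-subgaussian, whatever their joint law. If $u$ is
$\lambda\Id$-subgaussian, then for every $\sigma$-algebra $\cG$,
\begin{equation}\label{eq:DV}
\E\bigl|\E[u\mid\cG]\bigr|^2\le2\lambda\,I(u;\cG).
\end{equation}
Indeed, by the variational formula for relative entropy, the conditional law of
$u$ has entropy at least
$\langle\theta,\E[u\mid\cG]\rangle-\lambda|\theta|^2/2$ relative to the law of
$u$, and one takes $\theta=\E[u\mid\cG]/\lambda$.

We need three standard facts on the Gaussian channel (see \cite{Eld,EM}). Let
$u$ be subgaussian, let $P$ be an orthogonal projection of rank $d$, and let $B$
be a Brownian motion in the range of $P$, independent of $(u,\cG)$. To
\emph{observe $Pu$ up to time $s$} is to pass from $\cG$ to
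$\cG_s:=\cG\vee\sigma(rPu+B_r,\ r\le s)$. With $C_s:=\Cov(Pu\mid\cG_s)$,
\begin{equation}\label{eq:channel}
\E\Tr C_s\le\frac ds,\qquad
I(u;\cG_s\mid\cG)\le\frac s2\,\E|Pu|^2,\qquad
\int_0^\infty\E\|C_s\|_{\HS}^2\,ds\le\E|Pu|^2 .
\end{equation}
The first bound comes from the estimator $Pu+B_s/s$ and the second from the
Cameron--Martin formula. The third holds because the martingale
$\E[Pu\mid\cG_s]$ has differential $C_s\,d\widetilde B_s$, where $\widetilde B$
is the innovation Brownian motion.

\section{Translates of a singular measure}\label{sec:trans}

For a finite measure $\sigma$ on $\T$, put
\[
D(\sigma):=\{t\in\T:\ \sigma*\delta_t\text{ and }\sigma
\text{ are not mutually singular}\}.
\]
We regard $L^1(\sigma)$ as a separable space of measures, with the total
variation norm. For any finite measure $\nu$, the distance from $\nu*\delta_t$
to $L^1(\sigma)$ is a Borel function of $t$. In particular $D(\sigma)$ is Borel.
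We write $F_M(x):=\sum_{|n|<M}(1-|n|/M)e^{inx}$ for the Fej\'er kernel.

The next statement is in the spirit of the work of Host, M\'ela and Parreau
\cite{HMP} on the quasi-invariance of singular measures. We give a direct
proof.

\begin{prop}\label{prop:trans}
Let $\sigma$ be singular, and let $\tau$ be the reduced spectral type of a
mildly mixing system. Then $\tau(D(\sigma))=0$.
\end{prop}

\begin{proof}
Suppose $\tau(D(\sigma))>0$. Let $\sigma_{x,j}$ be the normalized restriction of
$\sigma$ to the dyadic arc of generation $j$ containing $x$. If
$t\in D(\sigma)$, there is a set $A$ with $\sigma(A)>0$ and
$\sigma|_A*\delta_t\ll\sigma$. By martingale convergence,
$\sigma_{x,j}(A)\to1$ for $\sigma$-almost every $x\in A$, and then
\begin{equation}\label{eq:dist}
\operatorname{dist}\bigl(\sigma_{x,j}*\delta_t,\,L^1(\sigma)\bigr)
\longrightarrow0\qquad(j\to\infty).
\end{equation}
By Fubini's theorem, there is one point $x$ for which \eqref{eq:dist} holds for
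all $t$ in a set of positive $\tau$-measure. Let $\tau'$ be the normalized
restriction of $\tau$ to this set.

Fix $\delta>0$ and put $\nu:=\sigma_{x,j}$ with $j$ large. Since $L^1(\sigma)$
is separable, there are disjoint Borel sets $E_1,\dots,E_r$ and points
$t_i\in E_i$ such that
\[
\tau'(E_1\cup\dots\cup E_r)>1-\delta,\qquad
\|\nu*\delta_t-\nu*\delta_{t_i}\|\le2\delta\quad(t\in E_i).
\]
The functions $f_M:=\sqrt{F_M*\nu}$ are unit vectors of $L^2(\T)$, and
$\|f_M(\cdot-t)-f_M(\cdot-t_i)\|_2^2\le2\delta$ for $t\in E_i$. By Parseval's
identity,
\[
\sum_n|\widehat f_M(n)|^2\Delta(n)\le2\delta,\qquad\text{where }
\Delta(n):=\sum_i\int_{E_i}|e^{int}-e^{int_i}|^2\,d\tau'(t).
\]
So the set $\Lambda:=\{n:\Delta(n)\le4\delta\}$ carries at least half of the
mass of $|\widehat f_M|^2$, for every $M$. As $\nu$ is singular, $f_M\to0$
almost everywhere, hence in $L^1$, and $\sup_n|\widehat f_M(n)|\to0$. Therefore
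$\Lambda$ is infinite.

By compactness we can find $n,n'\in\Lambda$, with $n-n'$ as large as we like,
such that $|e^{int_i}-e^{in't_i}|\le\sqrt\delta$ for all $i$. Then
$\|e^{i(n-n')t}-1\|_{L^2(\tau')}\le7\sqrt\delta$. Since $\delta$ is arbitrary,
a mean-zero vector with spectral measure $\tau'$ is rigid, which is a
contradiction.
\end{proof}

\section{Subgaussian vectors along sparse sets}\label{sec:sparse}

This section involves no dynamics.

\begin{defn}
A \emph{band structure} on $\R^N$ is a finite family of orthogonal projections
$P_a$, indexed by distinct integers $a$, of ranks $d_a\ge1$ and with mutually
orthogonal ranges, such that $P_a(n,n)=d_a/N$ for all $n$ and
\[
\sum_a\beta_a\le2,\qquad\text{where }\beta_a:=2^ad_a/N .
\]
We put $\Gamma:=\sum_a2^aP_a$.
\end{defn}

Let $\xi$ be a random element of $\{0,1\}^N$ with $\PP(\xi_n=1)=\rho$ for all
$n$. Throughout, $L:=\log(1/\rho)$. The correlation of $\xi$ along the bands is
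measured by
\begin{equation}\label{eq:kappa}
\kappa_a:=\frac1{d_a}\sum_{n,m}P_a(n,m)^2\Cov(\xi_n,\xi_m)
=\frac1{d_a}\E\|P_a\diag(\xi-\rho)P_a\|_{\HS}^2,\qquad
\kappa:=\sum_a\beta_a\kappa_a .
\end{equation}

\begin{prop}\label{prop:sparse}
For every $c\in(0,1]$ there is $\rho_0(c)>0$ with the following property, for
all $N$ and all band structures. Suppose that $\rho\le\rho_0(c)$ and
$\kappa\le\rho^8$. Let $u$ be a $\Gamma$-subgaussian vector, defined on the same
space as $\xi$, with $\E|u|^2\le\rho^cN$. Then
\[
\E\sum_n\xi_n|u_n|\le L^{-1/4}\rho N .
\]
\end{prop}

Nothing is assumed on the joint law of $\xi$ and $u$. The Cauchy--Schwarz
inequality would give such a bound only for $c>1$. We first treat a single
band, and then all bands of small weight together.

\subsection{A single band}

\begin{lem}\label{lem:heavy}
Let $\rho\le e^{-2}$, and let $P$ be an orthogonal projection of rank $d$ with
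$\sum_{n,m}P(n,m)^2\Cov(\xi_n,\xi_m)\le\rho^2d$. Let $u$ be
$(2N/d)P$-subgaussian with $\E|u|^2\le\varepsilon N$. Then, with an absolute
constant $C$,
\[
\E\sum_n\xi_n|u_n|\le CL^{3/4}\varepsilon^{1/4}\rho N .
\]
\end{lem}

\begin{proof}
Put $\zeta_n:=\xi_n1_{\{u_n>0\}}$. It is enough to bound
$\E\langle\zeta,u\rangle$, since the same argument applies to $-u$.

\emph{Sampling.} Let $m_1,m_2,\dots$ be uniform on $\{1,\dots,N\}$, independent
of each other and of $(\xi,u)$. Let $Y_j:=m_j$ if $\zeta_{m_j}=1$, and let $Y_j$
be a blank symbol otherwise. Put $\cF_j:=\sigma(Y_1,\dots,Y_j)$. Compare the law
of $Y_1$ given $\zeta$ with the law that gives mass $\rho/N$ to each index and
$1-\rho$ to the blank. This yields
$I(\zeta;Y_1)\le\rho L-\log(1-\rho)\le2\rho L$. Given $\zeta$, the $Y_j$ are
i.i.d.\ and independent of $u$, so
\begin{equation}\label{eq:cost}
I(u;\cF_j)\le I(\zeta;\cF_j)\le2j\rho L .
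\end{equation}

\emph{Decay of conditional correlations.} Put
\[
p^j_n:=\E[\zeta_n\mid\cF_j],\qquad q^j_{nm}:=\E[\zeta_n\zeta_m\mid\cF_j],\qquad
\Delta_j:=\sum_{n,m}\E\Bigl(\sqrt{q^j_{nm}}-\sqrt{p^j_np^j_m}\Bigr)^2 .
\]
Given $\cF_j$, the event $Y_{j+1}=m$ has probability $p_m^j/N$, and on this
event $p_n^{j+1}=q^j_{nm}/p^j_m$. The function $b(x,y):=x\log(x/y)-x+y$
satisfies $b(x,y)\ge(\sqrt x-\sqrt y)^2$. As $(p_n^j)_j$ is a martingale,
\[
\sum_n\E\bigl[p_n^{j+1}\log p_n^{j+1}-p_n^j\log p_n^j\bigr]
=\sum_n\E\,b(p_n^{j+1},p_n^j)\ge\frac{\Delta_j}N .
\]
Since $p_n^0\le\rho$, we have $p_n^0\log p_n^0\ge-\rho L$, while
$p_n^j\log p_n^j\le0$. Hence
\begin{equation}\label{eq:pin}
\sum_{j\ge0}\Delta_j\le N^2\rho L .
\end{equation}

The matrix $(P(n,m)^2)$ is positive semidefinite and has nonnegative entries.
Jensen's inequality and $0\le\zeta\le\xi$ therefore give
\[
\sum_{n,m}P(n,m)^2\E p^j_np^j_m\le\sum_{n,m}P(n,m)^2\E q^j_{nm}
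\le\sum_{n,m}P(n,m)^2\E\xi_n\xi_m\le2\rho^2d .
\]
Factoring $q_{nm}^j-p_n^jp_m^j$ as a difference of squares and using the
Cauchy--Schwarz inequality, we get
\[
\E|P(\zeta-p^j)|^2=\sum_{n,m}P(n,m)\,\E(q^j_{nm}-p^j_np^j_m)
\le(8\rho^2d\,\Delta_j)^{1/2}.
\]

\emph{Chaining.} For $i\ge0$, put $\varepsilon_i:=2^i\rho/d$. By \eqref{eq:pin}
there is an integer $j_i\in[2^i-1,2^{i+1}-1)$ with
$\Delta_{j_i}\le2^{-i}N^2\rho L$. Note that $j_0=0$. By the last display, and by
\eqref{eq:DV} and \eqref{eq:cost},
\[
\E|P(\zeta-p^{j_i})|^2\le\sqrt{8L}\,N\rho^2\varepsilon_i^{-1/2},\qquad
\E\bigl|\E[u\mid\cF_{j_{i+1}}]\bigr|^2\le32LN\varepsilon_i .
\]
The vector $p^{j_{i+1}}-p^{j_i}$ is the conditional expectation of
$\zeta-p^{j_i}$ given $\cF_{j_{i+1}}$, and $u=Pu$. Thus
\[
\E\langle p^{j_{i+1}}-p^{j_i},u\rangle
=\E\bigl\langle P(\zeta-p^{j_i}),\E[u\mid\cF_{j_{i+1}}]\bigr\rangle
\le10L^{3/4}\varepsilon_i^{1/4}\rho N .
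\]
Let $i_0$ be the least $i$ with $\varepsilon_i\ge\varepsilon$. Then
\[
\E\langle\zeta-p^{j_{i_0}},u\rangle
\le\bigl(\sqrt{8L}\,N\rho^2\varepsilon^{-1/2}\bigr)^{1/2}(\varepsilon N)^{1/2}
\le2L^{1/4}\varepsilon^{1/4}\rho N .
\]
Finally $\E\langle p^0,u\rangle=0$. Adding these estimates, the terms $i<i_0$
forming a geometric series, proves the lemma.
\end{proof}

\subsection{The light bands}

Call a band \emph{light} if $\beta_a\le L^{-10}$. There may be arbitrarily many
light bands, so we cannot sum Lemma~\ref{lem:heavy} over them. We arrange them
into martingales with small increments instead.

\begin{lem}\label{lem:light}
Let $\xi$ and $u$ be as in Proposition~\ref{prop:sparse}, and let $u'$ be the
sum of the $P_au$ over the light bands. If $\rho$ is small enough in terms of
$c$, then
\[
\E\sum_n\xi_n\min(1,|u'_n|)\le20\rho N/L .
\]
\end{lem}

\begin{proof}
Let $\ell:=\lceil15L\rceil$, so that $2^{-\ell}\le\rho^{10}$, and split the
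light indices into residue classes modulo $\ell$. Fix one class
$a_1>a_2>\cdots$. Write $\lambda_i:=2^{a_i}$ and $u^i:=P_{a_i}u$, and write
$P_i,d_i,\beta_i,\kappa_i$ for the data of the band $a_i$. Then $u^i$ is
$\lambda_iP_i$-subgaussian, $\E|u^i|^2\le\lambda_id_i=N\beta_i$, and
$\lambda_i\le\rho^{10(i-j)}\lambda_j$ for $j<i$.

\emph{Approximation by a martingale.} Let $\cG_0$ be trivial. Obtain $\cG_i$
from $\cG_{i-1}$ by observing $u^i$ up to time $\rho^{-4}/\lambda_i$, with a new
independent Brownian motion. By the third bound in \eqref{eq:channel}, there is
a deterministic time in $[0,\rho^4/\lambda_i]$ at which the current
$\sigma$-algebra $\cG_i^-$ satisfies
\begin{equation}\label{eq:HS}
\E\|C_i\|_{\HS}^2\le\rho^{-4}\lambda_i^2d_i,\qquad
C_i:=\Cov(u^i\mid\cG_i^-).
\end{equation}
We have $\cG_{i-1}\subset\cG_i^-\subset\cG_i$, so the vectors
\[
v^i:=\E[u^i\mid\cG_i]-\E[u^i\mid\cG_i^-]
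\]
are martingale differences. By \eqref{eq:DV} and the first two bounds in
\eqref{eq:channel},
\[
\E\bigl|u^i-\E[u^i\mid\cG_i]\bigr|^2\le\rho^4\lambda_id_i,\qquad
\E\bigl|\E[u^i\mid\cG_i^-]\bigr|^2
\le\lambda_i\Bigl(\rho^{-4}\sum_{j<i}d_j+\rho^4d_i\Bigr).
\]
Summing over $i$ and using the gaps between the $\lambda_i$, we obtain
\begin{equation}\label{eq:error}
\sum_i\E|u^i-v^i|^2\le3\rho^4N\sum_i\beta_i .
\end{equation}

\emph{The conditional variances along $\xi$.} Put $M_n:=\sum_iv_n^i$ and
$V_n:=\sum_iC_i(n,n)$. Since $C_i=P_iC_iP_i$,
\[
\sum_n\xi_nC_i(n,n)=\rho\Tr C_i+\Tr\bigl(P_i\diag(\xi-\rho)P_i\,C_i\bigr).
\]
By \eqref{eq:kappa} and \eqref{eq:HS}, the last term has expectation at most
$\rho^{-2}N\beta_i\sqrt{\kappa_i}$. As
$\sum_i\beta_i\sqrt{\kappa_i}\le\sqrt{2\kappa}\le2\rho^4$, we get
\begin{equation}\label{eq:V}
\E\sum_n\xi_nV_n\le\rho\,\E|u|^2+2\rho^2N\le3\rho^{1+c}N .
\end{equation}

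\emph{Tail bounds.} Fix $n$. We argue as in \cite{Fre}. Put
$y_i:=\min(L^4v_n^i,1)$. Since $e^y\le1+y+y^2$ for $y\le1$, we have
$\E[e^{y_i}\mid\cG_i^-]\le\exp(L^8C_i(n,n))$. Hence
$\E\exp(\sum_iy_i-L^8V_n)\le1$. The same holds for $-v_n^i$, and so
\[
\PP\bigl(|M_n|>L^{-2},\ V_n\le L^{-8},\ \max_i|v_n^i|\le L^{-4}\bigr)
\le2e^{1-L^2}.
\]
As $P_i$ has constant diagonal, $v_n^i$ is $4\beta_i$-subgaussian. Using
$\beta_i\le L^{-10}$ and $e^{-x}\le(2/x)e^{-x/2}$,
\[
\PP\bigl(\max_i|v_n^i|>L^{-4}\bigr)
\le\sum_i2\exp\Bigl(-\frac1{8L^8\beta_i}\Bigr)\le64L^8e^{-L^2/16}.
\]
For small $\rho$ these two bounds add up to at most $\rho^2$. With
\eqref{eq:V} and Markov's inequality, this gives
\[
\sum_n\PP\bigl(\xi_n=1,\ |M_n|>L^{-2}\bigr)\le(3L^8\rho^{1+c}+\rho^2)N .
\]

\emph{Conclusion.} The vector $u'$ is the sum of the $\ell$ vectors $M$, one for
each class, and of an error $e$. The errors $u^i-v^i$ lie in mutually
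orthogonal subspaces, so $\E|e|^2\le6\rho^4N$ by \eqref{eq:error}, and
$\E\sum_n\xi_n|e_n|\le3\rho^{5/2}N$. Altogether,
\[
\E\sum_n\xi_n\min(1,|u_n'|)
\le\ell L^{-2}\rho N+\ell(3L^8\rho^{1+c}+\rho^2)N+3\rho^{5/2}N,
\]
which is at most $20\rho N/L$ for small $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Let $\rho$ be small in terms of $c$. At most $2L^{10}$ bands are not light. Each
of them has $\kappa_a\le L^{10}\kappa\le\rho^2$ and $2^a\le2N/d_a$, so
Lemma~\ref{lem:heavy} applies to $P_au$ with $\varepsilon=\rho^c$. Together
these bands contribute at most $2CL^{11}\rho^{c/4}\rho N\le\rho N/L$. With
Lemma~\ref{lem:light},
\[
\E\sum_n\xi_n\min(1,|u_n|)\le21\rho N/L .
\]
Now $|u_n|\le L^{2/3}\min(1,|u_n|)+|u_n|1_{\{|u_n|>L^{2/3}\}}$. Since $u_n$ is
$2$-subgaussian, the last term has expectation at most
$2\exp(-L^{4/3}/8)\le\rho^2$. We obtain the bound $22L^{-1/3}\rho N$, which is at
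most $L^{-1/4}\rho N$.
\end{proof}

\section{Disjointness}\label{sec:disj}

\subsection{The band structure of a stationary process}

Let $(g_n)$ be a centered real stationary process of variance one, with
spectral measure $\sigma$. Let $N=2M-1$, index the coordinates of $\R^N$ by
$|n|<M$, and put $\varphi_n:=1-|n|/M$. For $k\in\Z/N\Z$, let
\[
x_k:=2\pi k/N,\qquad e_k:=(N^{-1/2}e^{inx_k})_n,\qquad
\lambda_k:=(F_M*\sigma)(x_k).
\]
Let $P_a$ be the projection on the span of those $e_k$ for which
$2^{a-1}<\lambda_k\le2^a$, when there are any. It has constant diagonal, and it
is real because $\lambda_{-k}=\lambda_k$. Since $\sum_kF_M(x_k-x)=N$ for all
$x$, we have $\sum_k\lambda_k=N$. So $(P_a)$ is a band structure.

\begin{lem}\label{lem:bands}
\textup{(i)} The covariance of $(\varphi_ng_n)_{|n|<M}$ is at most $\Gamma$.

\textup{(ii)} Let $(\xi_n)$ be a stationary $\{0,1\}$-valued process of mean
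$\rho$, and let $\tau$ be the spectral measure of $(\xi_n-\rho)$. If
$\tau(D(\sigma))=0$, then $\kappa\to0$ as $M\to\infty$.
\end{lem}

\begin{proof}
(i) For a real vector $\theta=\sum_kc_ke_k$, the Cauchy--Schwarz inequality
gives
\[
\Var\Bigl(\sum_n\theta_n\varphi_ng_n\Bigr)
=\frac1N\int\Bigl|\sum_kc_kF_M(x_k-x)\Bigr|^2d\sigma(x)
\le\sum_k|c_k|^2\lambda_k\le\langle\theta,\Gamma\theta\rangle .
\]

(ii) Let $E_t:=\diag(e^{int})$ and $\pi_t(k,l):=|\langle E_te_k,e_l\rangle|^2$.
The matrix $\pi_t$ is doubly stochastic. We have
$\sum_{n,m}P_a(n,m)^2e^{i(n-m)t}=\|P_aE_tP_a\|_{\HS}^2$, which is the sum of
$\pi_t(k,l)$ over $k,l$ in the band $a$. Therefore
\[
\kappa\le2\int\Phi_N\,d\tau,\qquad
\Phi_N(t):=\frac1N\sum_{k,l}\min(\lambda_k,\lambda_l)\,\pi_t(k,l)\le1 .
\]
It remains to show that $\Phi_N(t)\to0$ for $t\notin D(\sigma)$. Given
$\delta>0$, there is a compact set $A$ with $\sigma(A)>1-\delta$ and
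$A\cap(A+t)=\emptyset$. Choose a neighbourhood $A'$ of $A$ at positive distance
from $A'+t$. Then $N^{-1}\sum_{x_k\notin A'}\lambda_k\le\delta+o(1)$, so the
pairs with $x_k\notin A'$ or $x_l\notin A'$ contribute at most $2\delta+o(1)$.
For the other pairs, $x_k+t-x_l$ stays away from $0$, so $\pi_t(k,l)=O(N^{-2})$
uniformly, and they contribute $O(1/N)$.
\end{proof}

\subsection{Decoupling from one of many independent variables}

\begin{lem}\label{lem:transport}
Let $\Gamma$ come from a band structure, and let $z$ be a centered Gaussian
vector with $\Cov z\le\Gamma$. Let $\omega_1,\dots,\omega_K$ be independent
random elements such that the law of $(z,\omega_i)$ does not depend on $i$. Let
$\gamma$ be centered Gaussian with covariance $2\Gamma-\Cov z$, independent of
$(z,\omega_1,\dots,\omega_K)$, and put $y:=z+\gamma$. Then there is a vector $w$
with the same law as $y$, independent of $\omega_1$, such that
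$\E|y-w|^2\le4N/K$.
\end{lem}

\begin{proof}
Let $l_1\ge l_2\ge\cdots$ be the nonzero eigenvalues of $\Gamma$, with
orthonormal eigenvectors $f_j$. Write $y=\sum_j\sqrt{2l_j}\,y^jf_j$, where the
$y^j$ are independent standard Gaussian variables. We may write $\gamma$ as a
sum of two independent Gaussian vectors, one of which has covariance $\Gamma$.
Half of the variance of each $y^j$ then comes from an independent white noise,
so that
\[
I(y^1,\dots,y^j;\omega_1,\dots,\omega_K)\le\tfrac j2\log2 .
\]
Since the $\omega_i$ are independent, the left side is at least
$\sum_iI(y^1,\dots,y^j;\omega_i)$. Put
$h_j:=I(y^j;\omega_1\mid y^1,\dots,y^{j-1})$. By the chain rule,
$h_1+\dots+h_j\le j/(2K)$ for every $j$.

We now use the coupling of \cite{Tal}. The law of $y^j$ given
$(\omega_1,y^1,\dots,y^{j-1})$ has mean entropy $h_j$ relative to the standard
Gaussian law. In particular it has no atoms. Let $w^j$ be the image of $y^j$
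under the increasing map that sends this conditional law to the standard
Gaussian law. Talagrand's inequality on the line says that the quadratic cost
of this map is at most twice the relative entropy, so
$\E(y^j-w^j)^2\le2h_j$. The variable $w^j$ is independent of
$(\omega_1,y^1,\dots,y^{j-1})$, which determines $w^1,\dots,w^{j-1}$. Thus
$w:=\sum_j\sqrt{2l_j}\,w^jf_j$ has the law of $y$ and is independent of
$\omega_1$. Summation by parts gives
\[
\E|y-w|^2\le4\sum_jl_jh_j\le\frac2K\Tr\Gamma\le\frac{4N}K .\qedhere
\]
\end{proof}

\subsection{The disjointness theorems}

We begin with a spectral criterion.

\begin{theorem}\label{thm:spectral}
Let $G$ be a Gaussian system with spectral measure $\sigma$. If the reduced
spectral type of $T_*$ gives mass zero to $D(\sigma)$, then $T_*$ and $G$ are
disjoint.
\end{theorem}

\begin{proof}
Replacing $T$ by $T\times\Id$, we may assume that $\mu$ has no atoms. Fix a
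joining, a unit vector $h\in H$, and sets $A_1,\dots,A_k$ as in
\eqref{eq:products}, with $k\ge1$. Put $g_n:=g(U^nh)$. The spectral measure
$\sigma_h$ of this process satisfies $D(\sigma_h)\subset D(\sigma)$.

Extend the joining by giving each point of $\omega$ an independent uniform
colour in $\{1,\dots,K\}$, which it keeps as it moves. The colour classes
$\omega_1,\dots,\omega_K$ are independent Poisson processes of intensity
$\mu/K$. Let
\[
\xi_n:=\prod_{i=1}^k1_{\{\omega_1(T^{-n}A_i)\ge1\}},\qquad
\rho:=\E\xi_0\sim K^{-k}\prod_i\mu(A_i)\quad(K\to\infty).
\]
Given the uncoloured system, $\xi_0$ has expectation
$\prod_i(1-(1-1/K)^{\omega(A_i)})$. For any square-integrable function $F$ of
the uncoloured system, dominated convergence then gives
\begin{equation}\label{eq:palm}
\lim_{K\to\infty}\frac{\E[F\xi_0]}\rho
=\frac{\E[F\,\omega(A_1)\cdots\omega(A_k)]}{\mu(A_1)\cdots\mu(A_k)} .
\end{equation}
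Put $c:=1/(2k)$, and take $K$ so large that $\rho\le\rho_0(c)$ and
$1/K\le\rho^c$. The spectral measure of $(\xi_n-\rho)$ is absolutely continuous
with respect to the reduced spectral type of $T_*$. By Lemma~\ref{lem:bands}, we
can therefore choose $M\ge2$ such that $\kappa\le\rho^8$ for the band structure
of $(g_n)$.

Apply Lemma~\ref{lem:transport} to $z:=(\varphi_ng_n)$. Both $y$ and $w$ are
Gaussian with covariance $2\Gamma$, so $u:=(y-w)/\sqrt8$ is
$\Gamma$-subgaussian, and $\E|u|^2\le N/K\le\rho^cN$. By
Proposition~\ref{prop:sparse},
\[
\E\sum_n\xi_n|y_n-w_n|\le\sqrt8\,L^{-1/4}\rho N .
\]

Fix $s\in\R$ and put $F:=e^{isg_0}-e^{-s^2/2}$. For $|n|\le M/2$ let
$s_n:=s/\varphi_n$, so that $|s_n|\le2|s|$. Recall that $w$ is independent of
$\xi$ and has the law of $y$, and that $y_n=\varphi_ng_n+\gamma_n$. Hence
\[
\E\bigl[\xi_n(e^{is_ny_n}-e^{is_nw_n})\bigr]
=\E\bigl[(\xi_n-\rho)e^{is_ny_n}\bigr]
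=\E[F\xi_0]\,e^{-s_n^2\Var(\gamma_n)/2}.
\]
Here $\Var\gamma_n\le2\Gamma(n,n)\le4$. There are at least $N/3$ such indices
$n$, and summing over them we find
\[
|\E[F\xi_0]|\le17|s|e^{8s^2}L^{-1/4}\rho .
\]
Let $K\to\infty$. By \eqref{eq:palm}, $F$ is orthogonal to all the products
\eqref{eq:products}, the case $k=0$ being trivial. So
$\E[e^{isg(h)}\mid\omega]$ is constant for all $s$ and $h$, and the joining is
the product.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a mildly mixing Poisson suspension, or a factor of one, and let $G$
be a Gaussian system. Then $S$ and $G$ are disjoint if and only if at least one
of them has zero entropy.
\end{theorem}

\begin{proof}
Write $G=G_s\times G_a$. By Proposition~\ref{prop:trans} and
Theorem~\ref{thm:spectral}, $S$ is disjoint from $G_s$. This settles the case
where $G$ has zero entropy. If $S$ has zero entropy, then in any joining $S$ and
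$G_s$ are independent and generate a system of zero entropy. That system is
independent of the $K$-system $G_a$, so the joining is the product. If $S$ and
$G$ both have positive entropy, then $S$ and $G_a$ have a common Bernoulli
factor by Sinai's theorem.
\end{proof}

\begin{rem}
Theorem~\ref{thm:spectral} also applies without mild mixing. If $D(\sigma)$ is
countable, then $G$ is disjoint from \emph{every} ergodic Poisson suspension,
because the reduced spectral type of the latter has no atoms.
\end{rem}

\subsection{Gaussian factors of a product}

The same estimate can be used in the presence of an arbitrary third system.

\begin{theorem}\label{thm:relative}
Let $T_*$ be mildly mixing, and let $S$ be any probability-preserving system,
with $\sigma$-algebra $\cS$. Every zero-entropy Gaussian factor of $S\times T_*$
is $\cS$-measurable.
\end{theorem}

\begin{proof}
Let $G$ be such a factor. By Proposition~\ref{prop:trans}, we can introduce
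$g_n$, the colours, $\xi$, $K$ and $M$ as in the proof of
Theorem~\ref{thm:spectral}. Put
\[
u_n:=\E[g_n\mid\cS,\omega_1]-\E[g_n\mid\cS].
\]
This variable and its analogues for the other colours are the projections of
$g_n$ on $K$ mutually orthogonal subspaces, and they have equal norms. So
$\E u_n^2\le1/K$. By Lemma~\ref{lem:bands}(i), the vector $(\varphi_nu_n/2)$ is
$\Gamma$-subgaussian. Since $\sum_n\varphi_n=M$, Proposition~\ref{prop:sparse}
and stationarity give $\E[\xi_0|u_0|]\le4L^{-1/4}\rho$.

Let $\psi$ be bounded and $\cS$-measurable, and put
$F:=\psi\cdot(g_0-\E[g_0\mid\cS])$. Then $\E F=0$ and
$\E[F\xi_0]=\E[\psi u_0\xi_0]=o(\rho)$. By \eqref{eq:palm}, $g_0-\E[g_0\mid\cS]$
is orthogonal to all the functions $\psi\,\omega(A_1)\cdots\omega(A_k)$. These
are total, so $g_0$ is $\cS$-measurable.
\end{proof}

\section{Stable and infinitely divisible processes}\label{sec:proc}

\subsection{Mild mixing}

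A stationary IDp process $\mathbf Y$ has a shift-invariant L\'evy measure $Q$ on
$\R^\Z$, and is a factor of the Poisson suspension over this \emph{L\'evy
measure system} \cite{Mar,Roy07}. If $\mathbf Y$ is $\alpha$-stable, Roy's
theorem \cite{Roy12} says that the L\'evy measure system is isomorphic to the
Maharam extension
\[
\widetilde R(z,s):=(Rz,\,s-\log R'(z))\quad\text{on }
(\Omega\times\R,\ m\otimes e^s\,ds),\qquad R':=\frac{d(m\circ R)}{dm},
\]
of a nonsingular system $(\Omega,m,R)$, called the \emph{associated system}. We
write $U_Rf:=\sqrt{R'}\,f\circ R$.

\begin{prop}\label{prop:IDmild}
A stationary IDp process is mildly mixing if and only if the suspension over
its L\'evy measure system is. For a stable process, this holds if and only if
$U_R$ has no rigid vector.
\end{prop}

\begin{proof}
Mild mixing passes to factors. For the converse, let $a\in\R^\Z$ have finite
support, and let $\sigma_a$ be the spectral measure of
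$e^{i\langle a,x\rangle}-1$ in $L^2(Q)$. These functions are total in $L^2(Q)$,
because they span a self-adjoint algebra of bounded functions that generates
the $\sigma$-algebra and has no common zero other than $0$. The spectral measure
of $e^{i\langle a,\mathbf Y\rangle}-\E e^{i\langle a,\mathbf Y\rangle}$ is a
positive multiple of $\sum_{j\ge1}\sigma_a^{*j}/j!$ \cite{Roy07,Roy12}. So the
maximal spectral type of the L\'evy measure system is absolutely continuous
with respect to the reduced spectral type of $\mathbf Y$. A rigid vector for the
former thus yields one for the latter, and Lemma~\ref{lem:mild} applies.

In the stable case, the map $\Phi\mapsto\|\Phi(z,\cdot)\|_{L^2(e^sds)}$ preserves
norms, does not increase distances, and carries $U_{\widetilde R}$ to $U_R$. So
it sends rigid vectors to rigid vectors. Conversely, let $f$ be rigid for $U_R$,
and put $A:=\{e^s<|f(z)|^2\}$, a set of measure $\|f\|_2^2$. The measure of
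$A\,\triangle\,\widetilde R^{-n}A$ is $\|\,|U_R^nf|^2-|f|^2\|_1$, so $1_A$ is
rigid.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives:

\begin{theorem}\label{thm:stable}
Let $\mathbf Y$ be a mildly mixing stationary IDp process, for example a stable
process for which $U_R$ has no rigid vector. Let $\mathbf G$ be a Gaussian
process such that $(\mathbf Y,\mathbf G)$ is stationary. If $\mathbf G$ has
singular spectral measure, or if $\mathbf Y$ has zero entropy, then $\mathbf Y$
and $\mathbf G$ are independent.
\end{theorem}

\begin{rem}
Mixing stable processes of zero entropy exist. Take for $R$ a
measure-preserving transformation whose suspension is mixing and has singular
spectrum (see \cite{PR}). Then $\widetilde R=R\times\Id$, and the suspension of
$\widetilde R$ has the same reduced spectral type.
\end{rem}

\subsection{The Gaussian part as a canonical factor}

Any stationary infinitely divisible process can be realized as an independent
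sum
\[
\mathbf X=\mathbf G_s+\mathbf G_a+\mathbf Y,
\]
where $\mathbf Y$ is IDp and $\mathbf G_s$, $\mathbf G_a$ are centered Gaussian,
with singular and absolutely continuous spectral measures respectively. If
$\mathbf X$ is mildly mixing, then so is $\mathbf Y$. Indeed, the conditional
expectation of $e^{i\langle a,\mathbf X\rangle}$ given $\mathbf Y$ is a nonzero
multiple of $e^{i\langle a,\mathbf Y\rangle}$, so the reduced spectral type of
$\mathbf Y$ is absolutely continuous with respect to that of $\mathbf X$.

\begin{theorem}\label{thm:LI}
Suppose that $\mathbf Y$ is mildly mixing. Then $\mathbf G_s$ is a measurable
function of $\mathbf X$, and it generates the largest zero-entropy Gaussian
factor of $\mathbf X$. In particular, an isomorphism between two such processes
carries the factor generated by one singular Gaussian part onto the factor
generated by the other.
\end{theorem}

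\begin{proof}
The process $\mathbf G_a$ is a factor of the suspension over the shift on
$\Z\times\R$, which is a Bernoulli shift with nonatomic marginal. A product of
suspensions is the suspension of the disjoint union. By Lemma~\ref{lem:mild} and
Proposition~\ref{prop:IDmild}, $\mathbf Z:=\mathbf G_a+\mathbf Y$ is therefore a
factor of a mildly mixing suspension $T_*$. By Theorem~\ref{thm:main}, it is
disjoint from $\mathbf G:=\mathbf G_s$.

We now follow Furstenberg's filtering argument \cite{Fur}. Let
$(\mathbf G,\mathbf Z)$ and $(\mathbf G',\mathbf Z')$ be two copies that are
conditionally independent given their common sum $\mathbf X$. By disjointness,
$\mathbf G$ is independent of $\mathbf Z'$, as it is of $\mathbf Z$. With
$\chi_r(x):=\max(-r,\min(r,x))$, we get
\[
\E\bigl[G_0\,(\chi_r(Z_0')-\chi_r(Z_0))\bigr]=0 .
\]
The difference of truncations is bounded by $|Z'_0-Z_0|=|G_0-G_0'|$. Letting
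$r\to\infty$ gives $\E[G_0(G_0-G'_0)]=0$, hence $G_0=G_0'$. So $\mathbf G$ is a
function of $\mathbf X$.

Any zero-entropy Gaussian factor of $\mathbf X$ is a factor of the product of
$\mathbf G$ with $T_*$. It is $\mathbf G$-measurable by
Theorem~\ref{thm:relative}.
\end{proof}

Note that $\mathbf Y$ may have exactly the same covariance as $\mathbf G_s$. No
linear filter can then separate the two, although their sum determines both.

\section{The rigid case}\label{sec:rigid}

If $S$ preserves a probability measure, then $(T\times S)_*$ is obtained from
$T_*$ by attaching to each point an independent mark that evolves under $S$. If
$U_T$ has no rigid vector, neither has $U_{T\times S}$, as one sees by taking
the $L^2$ norm in the second variable. So all these marked suspensions are
disjoint from the zero-entropy Gaussian systems. This property characterizes
mild mixing:

\begin{theorem}\label{thm:rigid}
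Suppose that $T_*$ is ergodic but not mildly mixing. There is a nontrivial
weakly mixing Gaussian system $G$ of zero entropy that is a factor of the
ergodic suspension $(T\times G)_*$. If $T$ is rigid, one can arrange that this
suspension is rigid, hence of zero entropy.
\end{theorem}

\begin{proof}
The suspension is ergodic for any $G$, since an invariant set of finite measure
for $T\times G$ gives an integrable invariant function for $T$.

By Lemma~\ref{lem:mild}, $U_T$ has a vector that is rigid along a sequence
$n_k$. The sets of finite measure that are rigid along $n_k$ generate a nonzero
$\sigma$-finite factor of the restriction of $T$ to an invariant set. Passing to
this factor, we may assume that $T^{n_k}\to\Id$. An atom would be periodic, and
there is no invariant set of finite positive measure. So we may also assume
that $X=[0,\infty)$ with Lebesgue measure.

\emph{The Gaussian system.} Let $\mathcal C$ be the closure of $\{T^n\}$ in the
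automorphism group of $(X,\mu)$. It is an abelian Polish group, with a complete
invariant metric. Pass to a subsequence such that $T^{jn_k}$ is within $2^{-k}$
of $\Id$ for $0\le j\le k$. Let $\nu_0$ be the law of $\prod_kT^{j_kn_k}$, where
the $j_k$ are independent and uniform on $\{0,\dots,k-1\}$, and put
$\nu:=\frac13\sum_{j\in\Z}2^{-|j|}T^j\nu_0$. The translation $c\mapsto Tc$ is
nonsingular for $\nu$, and $\|T^{n_k}\nu-\nu\|\le2/k$. Its Koopman operator $U$
on $H:=L^2(\mathcal C,\nu)$ therefore satisfies $U^{n_k}\to\Id$. Let $G$ be the
associated Gaussian system. Both $G$ and $T\times G$ are rigid along $n_k$.

An eigenvector of $U$ would give a probability measure $\nu'$ on $\mathcal C$
invariant under translation by $T$. Then $\int1_{[0,1]}\circ c\,d\nu'(c)$ would
be a nonzero integrable $T$-invariant function, which is impossible. So $G$ is
weakly mixing.

\emph{The factor map.} Take a jointly measurable version of
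$(c,x)\mapsto c^{-1}x$. For $x\in\omega$, let $\mathcal C_x(\omega)$ be the set
of $c\in\mathcal C$ such that $c^{-1}x$ is the smallest point of $c^{-1}\omega$.
Almost surely, and modulo $\nu$, these sets partition $\mathcal C$ and satisfy
$\mathcal C_{Tx}(T_*\omega)=T\mathcal C_x(\omega)$. In $(T\times G)_*$ each
$x\in\omega$ carries an independent Gaussian field $g_x$ over $H$. Put
\[
g(h):=\sum_{x\in\omega}g_x\bigl(1_{\mathcal C_x(\omega)}h\bigr),\qquad h\in H .
\]
Given $\omega$, this field is centered Gaussian with covariance
$\langle h,h'\rangle$. Since $U(1_{T\mathcal C_x}h)=1_{\mathcal C_x}Uh$, the
suspension sends $g(h)$ to $g(Uh)$. Hence $G$ is a factor.
\end{proof}

\begin{rem}
Weak mixing is not enough in Theorem~\ref{thm:stable} either. Take for $T$ the
Maharam extension of one of the rigid type $\mathrm{III}_\lambda$ odometers
considered in \cite{Roy12}, with $m(\Omega)=1$. Put $f(z,s):=e^{-s/\alpha}$, fix
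a unit vector $h\in H$, and in the construction above set
\[
Y_n:=\sum_{x\in\omega}f(T^nx)\,g_x(U^nh).
\]
This is a stationary symmetric $\alpha$-stable process. As a factor of
$(T\times G)_*$, it is weakly mixing and has zero entropy. It is not independent
of $G$, because
\[
\E\bigl[g(h)\sin Y_0\mid\omega\bigr]
=\exp\Bigl(-\tfrac12\sum_{x\in\omega}f(x)^2\Bigr)
\sum_{x\in\omega}f(x)\,\|1_{\mathcal C_x(\omega)}h\|^2>0 .
\]
\end{rem}

For a given suspension that is not mildly mixing and a given Gaussian system,
Theorem~\ref{thm:spectral} provides only a sufficient condition for
disjointness. We do not know a necessary and sufficient one.

\end{document}
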